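\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\ML{\mathcal{ML}}
\def\PML{\mathcal{PML}}
\def\Mod{\operatorname{Mod}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Finite quotients and the diameter of the compression body graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Maher and Schleimer that the
compression body graph is hyperbolic and has infinite diameter. \\

Subject code: 57K20, 20F65, 37E30.
\end{abstract}

\tableofcontents

\section{Introduction}

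Let $S$ be a closed connected oriented surface of genus at least two.
The curve graph $\calC(S)$ records which essential simple closed
curves in $S$ can be made disjoint.  The \emph{compression body graph}
$\calH(S)$, introduced by Biringer and Vlamis \cite{bv}, is a
three-dimensional relative.  It has a vertex for each non-trivial
compression body whose upper boundary is identified with $S$, taken up
to homeomorphisms respecting the identification.  Two vertices span an
edge when one is a subcompression body of the other.  We give a new
proof of the following result of Maher and Schleimer
\cite[Theorem~1.1]{ms}.

\begin{theorem} \label{theorem:main}
With its path metric, $\calH(S)$ is Gromov hyperbolic and has infinite
diameter.
\end{theorem}

Hyperbolicity is a quick consequence of work of Masur and Minsky
\cite{mm1, mm3} and of Kapovich and Rafi \cite{kr}, and for this half
we take the same route as \cite{ms}.  The difficulty is the diameter.
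Maher and Schleimer deduce it from a stability theorem for geodesic
rays in $\calC(S)$, proved using train track splitting sequences,
subsurface projections, the Masur--Minsky distance formula and
ascending chains of compression bodies.  They then apply Klarreich's
description of the boundary of $\calC(S)$, and the fact that limit
sets of handlebodies have measure zero.

We need none of these tools, and our lower bound on distance makes no
use of the geometry of $\calC(S)$.  It rests on one outermost arc
argument, the north-south dynamics of one pseudo-Anosov map, and the
residual finiteness of free groups.  The proof directly constructs a
loxodromic isometry of $\calH(S)$.  In Corollary~\ref{cor:lox} we note
that this isometry can be found in any normal subgroup containing a
pseudo-Anosov element, as was also shown in \cite{ms}.

Several of the ingredients are old.  The surgery in
Section~\ref{section:short} comes from work of Casson and Long
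\cite{cl} and Long \cite{long}.  Our Lemmas~\ref{lemma:cross}
and~\ref{lemma:surgery} are simplified forms of the lemmas in
Ackermann's account \cite[Section~3]{ack} of Long's argument.
Lemma~\ref{lemma:wave} is a weak form of a theorem of Masur
\cite{masur}.  Leininger and McReynolds \cite{lm} showed that
handlebody subgroups are separable, and Bou-Rabee and Leininger
\cite{bl} reproved this using finite quotients of free groups;
Proposition~\ref{prop:quotient} is in the same spirit.  The ping-pong
in Lemma~\ref{lemma:forward} is standard, and Masur and Minsky
\cite{mm1} used nested sets of laminations to bound distances in
$\calC(S)$ from below.  We prove each of these lemmas in the form we
need.  What is new here is the observation that a pass through the
cosets of one finite index subgroup can replace the stability theorem.

\section{Outline} \label{section:outline}

The graph $\calH(S)$ is quasi-isometric to the graph $\calG$ whose
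vertices are curves, two being adjacent when they are meridians of a
common handlebody.  So our task is to find two curves which cannot be
linked by a short chain of handlebodies.

Fix a pseudo-Anosov map.  Its two fixed points in the space of
projective measured laminations have neighbourhoods $U^-$ and $U^+$
with the following property: a handlebody with a meridian in each of
them has a meridian of bounded length, and hence a meridian in a fixed
finite set $F$.

Next we find a handlebody $V_0$ with no meridian in $F$.  This
property of $V_0$ is detected by a finite quotient of $\pi_1(V_0)$, so
it persists when $V_0$ is moved by any element of a certain finite
index normal subgroup $\Gamma$ of the mapping class group.  Thus every
handlebody $V$ has a forbidden coset of $\Gamma$: for $w$ in this
coset, $V$ does not have meridians in both $wU^-$ and $wU^+$.

Finally we line up translates of the pair $(U^-, U^+)$, one for each
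coset.  No handlebody can reach from one end of the line to the other,
as it would have to pass its forbidden coset.  Placing $n$ such lines
end to end gives curves at distance more than $n$ in $\calG$.

Section~\ref{section:prelim} collects the background and proves
hyperbolicity.  The three steps above occupy
Sections~\ref{section:short}, \ref{section:quotients}
and~\ref{section:diameter}, and Section~\ref{section:lox} records the
consequence for loxodromics.

\section{Preliminaries} \label{section:prelim}

Fix a hyperbolic metric on $S$.  A \emph{curve} is an isotopy class of
essential simple closed curves, and is always represented by its
geodesic.  Only finitely many curves have length below any given
bound.  Two geodesics \emph{cross} if they meet transversely.  We
write $\Mod(S)$ for the mapping class group.

\subsection{Compression bodies and disc sets}

A \emph{compression body} $V$ is built from $S \times [0,1]$ by
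attaching two-handles along disjoint curves in $S \times \{0\}$, and
filling any resulting spheres with balls.  We identify the upper
boundary $S \times \{1\}$ with $S$.  We call $V$ \emph{non-trivial} if
at least one two-handle is used, and a \emph{handlebody} if
$\partial V = S$.  A \emph{meridian} of $V$ is a curve bounding an
embedded disc in $V$.  By Dehn's lemma, these are exactly the curves
which are null-homotopic in $V$.  The meridians form the \emph{disc
set} $\calD(V)$.  The group $\Mod(S)$ acts on compression bodies by
changing the identification with $S$, and $\calD(gV) = g\calD(V)$.

Write $S[c]$ for the compression body with a single two-handle,
attached along $c$.  We use three elementary facts.

\begin{enumerate}[(C1)]

\item If $V$ is a subcompression body of $W$, then
$\calD(V) \subset \calD(W)$.  Every compression body lies in a
handlebody, obtained by filling in its lower boundary.

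\item If $c \in \calD(V)$, then $S[c]$ is a subcompression body of
$V$: take a regular neighbourhood of the union of $S$ and a disc
bounded by $c$.

\item Every pants decomposition consists of meridians of some
handlebody, and $\Mod(S)$ acts transitively on handlebodies.

\end{enumerate}

Let $\calG$ be the graph whose vertices are curves, with an edge
between distinct curves whenever they are meridians of a common
handlebody.  By (C3) it contains $\calC(S)$, and so it is connected.

\begin{lemma} \label{lemma:qi}
The map $c \mapsto S[c]$ is a $\Mod(S)$-equivariant quasi-isometry
from $\calG$ to $\calH(S)$.
\end{lemma}

\begin{proof}
By (C2), every vertex of $\calH(S)$ is within distance one of the
image, and $d_\calH(S[a], S[b]) \le 2 d_\calG(a, b)$.  Conversely, let
$S[a] = V_0, \ldots, V_n = S[b]$ be a path in $\calH(S)$.  Pick
$c_j \in \calD(V_j)$ with $c_0 = a$.  By (C1), consecutive terms of
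$c_0, \ldots, c_n, b$ are meridians of a common handlebody.  Hence
$d_\calG(a, b) \le n + 1$.
\end{proof}

\subsection{Hyperbolicity}

A set of vertices in a graph is \emph{$K$-quasi-convex} if every
geodesic between two of its points stays within distance $K$ of it.

\begin{theorem}[{\cite[Theorem~1.1]{mm1}, \cite[Theorem~1.1]{mm3}}]
\label{theorem:mm}
The graph $\calC(S)$ is connected and Gromov hyperbolic.  There is a
constant $K$, depending only on $S$, such that the disc set of every
handlebody is $K$-quasi-convex in $\calC(S)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition~2.6]{kr}}] \label{theorem:kr}
Let $X$ be a connected Gromov hyperbolic graph, with a family of
$K$-quasi-convex sets of vertices.  Add an edge between any two
vertices lying in a common member of the family.  The resulting graph
is Gromov hyperbolic.
\end{theorem}

Together these show that $\calG$ is hyperbolic.  Hyperbolicity of
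geodesic spaces is a quasi-isometry invariant, so Lemma~\ref{lemma:qi}
gives:

\begin{corollary} \label{cor:hyp}
The graph $\calH(S)$ is Gromov hyperbolic. \qed
\end{corollary}

\subsection{Laminations}

Let $\ML$ be the space of measured geodesic laminations on $S$, and
let $\PML$ be its projectivization.  This is a compact metrizable
space on which $\Mod(S)$ acts by homeomorphisms.  We regard curves as
points of $\PML$.  Fix a pseudo-Anosov element $\phi \in \Mod(S)$,
with attracting and repelling laminations $\lambda^+$ and $\lambda^-$.
The following parts of Thurston's theory are standard; see
\cite{cb, flp, ivanov}.

\begin{enumerate}[(L1)]

\item For each curve $c$, the intersection number $i(\cdot, c)$ is
continuous and homogeneous on $\ML$.  If curves $a_n$ converge to
$\lambda$ in $\PML$, then each compact segment of a leaf of $\lambda$
is a limit of segments of the $a_n$.

\item Every orbit of $\Mod(S)$ in $\PML$ is dense.  In particular,
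curves are dense.

\item If $K \subset \PML$ is a compact set not containing $\lambda^-$,
and $U$ is a neighbourhood of $\lambda^+$, then $\phi^n K \subset U$
for all large $n$.

\item The laminations $\lambda^+$ and $\lambda^-$ cross.  In each of
them every half-leaf is dense, and the complementary regions are
finite-sided ideal polygons.

\end{enumerate}

\section{Short meridians} \label{section:short}

\begin{proposition} \label{prop:short}
There are disjoint open neighbourhoods $U^\pm \subset \PML$ of
$\lambda^\pm$, and a finite set of curves $F$, with the following
property.  Any handlebody which has a meridian in $U^-$ and a meridian
in $U^+$ has a meridian in $F$.
\end{proposition}

Say that distinct curves $a$ and $b$ are \emph{$L$-woven} if every
subarc of $a$ of length $L$ meets every subarc of $b$ of length $L$.
The proposition follows from the next two lemmas, on taking $F$ to be
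the set of curves of length at most $2L$.

\begin{lemma} \label{lemma:cross}
There are disjoint open neighbourhoods $U^\pm$ of $\lambda^\pm$, and a
constant $L > 0$, such that any curves $a \in U^-$ and $b \in U^+$ are
$L$-woven.
\end{lemma}

\begin{proof}
If not, there are curves $a_n \to \lambda^-$ and $b_n \to \lambda^+$
containing disjoint subarcs $\alpha_n \subset a_n$ and
$\beta_n \subset b_n$ of length $n$.  Pass to a subsequence along
which the unit tangent vectors at the midpoints of these arcs
converge.  The limit vectors determine complete geodesics $\ell^-$ and
$\ell^+$, whose compact segments are limits of segments of the
$\alpha_n$ and of the $\beta_n$ respectively.  Crossing is an open
condition, so $\ell^-$ does not cross $\ell^+$.

The curves $a_n$ are simple, so by (L1) the geodesic $\ell^-$ does not
cross $\lambda^-$.  By (L4) it is either a leaf of $\lambda^-$ or a
diagonal of a complementary polygon.  In both cases it is asymptotic
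to a half-leaf, which is dense.  So every compact segment of a leaf of
$\lambda^-$ is a limit of segments of $\ell^-$.  The same holds for
$\lambda^+$ and $\ell^+$.  Since $\lambda^-$ crosses $\lambda^+$, it
follows that $\ell^-$ crosses $\ell^+$, a contradiction.
\end{proof}

\begin{lemma} \label{lemma:surgery}
A handlebody $V$ with a pair of $L$-woven meridians has a meridian of
length at most $2L$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the two meridians.  We may assume that both are
longer than $2L$, and so they meet.  Let $D$ and $E$ be transverse
properly embedded discs in $V$ bounded by $a$ and $b$.  Call the arc
components of $D \cap E$ \emph{chords}; they pair up the points of
$a \cap b$.  Call a subarc of $a$ a \emph{cap} if its endpoints are
joined by a chord.  Each chord divides $a$ into two caps, one of which
is longer than $L$.  Let $J$ be the interior of a shortest cap among
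those longer than $L$.

As $a$ and $b$ are $L$-woven, $J$ meets $b$.  Chords are disjoint in
$D$, so a chord with one endpoint in $J$ has both endpoints in $J$.
Among these chords choose one which is outermost in $E$.  It cuts off
an arc $\beta \subset b$ whose interior misses $J$.  Since $J$ is
longer than $L$, and the curves are $L$-woven, $\beta$ has length at
most $L$.  Let $\alpha \subset J$ be the arc with the same endpoints
as $\beta$.  This is a cap shorter than $J$, so it too has length at
most $L$.

The loop $\alpha \cup \beta$ is simple.  It is null-homotopic in $V$,
because $\alpha$ and $\beta$ are both homotopic to the chosen chord,
relative to their endpoints.  It is essential in $S$, because distinct
geodesic segments in the hyperbolic plane cannot share both endpoints.
Its geodesic representative is therefore a meridian of length at most
$2L$.
\end{proof}

\section{Finite quotients} \label{section:quotients}

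\begin{proposition} \label{prop:quotient}
For any finite set of curves $F$, there is a handlebody $V_0$ and a
finite index normal subgroup $\Gamma$ of $\Mod(S)$ such that
$\calD(\gamma V_0)$ is disjoint from $F$ for every
$\gamma \in \Gamma$.
\end{proposition}

To find $V_0$ we need to know that meridians are not dense.

\begin{lemma} \label{lemma:wave}
For any handlebody $V$, some non-empty open set $U \subset \PML$
contains no meridian of $V$.
\end{lemma}

\begin{proof}
Choose disjoint discs in $V$ whose boundaries form a pants
decomposition $P$.  Let $U$ be the set of laminations $\mu$ such that
\[ i(\mu, p_1) < i(\mu, p_2) + i(\mu, p_3) \]
for every pair of pants of $P$, and every ordering $p_1, p_2, p_3$ of
its boundary components.  This set is open by (L1).  In each pair of
pants draw three disjoint arcs, one joining each pair of boundary
components.  These glue up to a multicurve having intersection number
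two with every curve of $P$, so $U$ is non-empty.

Let $m$ be a meridian.  If $m$ does not cross $P$, then
$m \notin U$.  Otherwise, intersect a disc bounded by $m$ transversely
with the chosen discs.  An outermost arc of intersection cuts off a
subarc of $m$ which is an essential arc in some pair of pants, with
both ends on the same boundary component $p_1$.  This subarc separates
$p_2$ from $p_3$, so every arc of $m$ in this pair of pants has an end
on $p_1$.  Thus $i(m, p_1) > i(m, p_2) + i(m, p_3)$, and again
$m \notin U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Take $V$ and $U$ as in Lemma~\ref{lemma:wave}.  By (L2) there is
$g \in \Mod(S)$ with $g\lambda^+ \in U$, and by (L3) we have
$g\phi^n F \subset U$ for some $n$.  So no curve of $F$ is a meridian
of $V_0 = (g\phi^n)^{-1} V$.

The curves of $F$ are therefore non-trivial in $\pi_1(V_0)$.  This
group is free, hence residually finite, so they all remain non-trivial
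in some finite quotient $Q$.  Let $\rho$ be the composition
\[ \pi_1(S) \to \pi_1(V_0) \to Q. \]
The group $\Mod(S)$ acts on the finite set of conjugacy classes of
homomorphisms $\pi_1(S) \to Q$.  Let $\Gamma$ be the kernel of this
action.  Then $\Gamma$ preserves the set of curves killed by $\rho$.
This set contains $\calD(V_0)$ and is disjoint from $F$, which proves
the proposition.
\end{proof}

\section{Infinite diameter} \label{section:diameter}

Fix $U^\pm$ and $F$ as in Proposition~\ref{prop:short}, and then fix
$V_0$ and $\Gamma$ as in Proposition~\ref{prop:quotient}.  Let $B$ be
the complement of $U^-$ in $\PML$.  It is compact, contains $U^+$, and
does not contain $\lambda^-$.  Call a mapping class $h$ \emph{forward}
if $hB \subset U^+$.

\begin{lemma} \label{lemma:forward}
Let $N$ be a normal subgroup of $\Mod(S)$ containing a positive power
of $\phi$.  Then every coset of $N$ contains a forward element.
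\end{lemma}

\begin{proof}
If $N$ fixed $\lambda^+$ then, being normal, it would fix every point
in the orbit of $\lambda^+$.  This is ruled out by (L2) and (L3).  So
every coset has a representative $g$ with
$g\lambda^+ \ne \lambda^-$.  Choose a compact neighbourhood $K$ of
$\lambda^+$ with $\lambda^- \notin gK$.  By (L3) there is a power
$\phi^n \in N$ such that $\phi^n B \subset K$ and
$\phi^n gK \subset U^+$.  Then $\phi^n g \phi^n$ is forward, and it
lies in $gN$.
\end{proof}

Let $r$ be the index of $\Gamma$.  Lemma~\ref{lemma:forward} applies
to $\Gamma$, so we may choose forward elements $h_1, \ldots, h_{r-1}$,
one after another, such that the products
\[ w_0 = 1, \quad w_1 = h_1, \quad \ldots, \quad
   w_{r-1} = h_1 \cdots h_{r-1} \]
represent all $r$ cosets of $\Gamma$.  Let $h_r$ be any forward
element, and set $\psi = w_r = w_{r-1} h_r$.

\begin{proposition} \label{prop:barrier}
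If a handlebody has a meridian in $\psi B$, then all of its meridians
lie in $B$.
\end{proposition}

\begin{proof}
For $0 \le j < r$ we have $w_{j+1} B \subset w_j U^+ \subset w_j B$,
since $h_{j+1}$ is forward.  Hence
\[ \psi B \subset w_j U^+ \subset w_j B \subset B. \]
Suppose that a handlebody $V$ has meridians $a \notin B$ and
$b \in \psi B$.  Then $w_j^{-1} a \in U^-$ and $w_j^{-1} b \in U^+$,
for all $0 \le j < r$.  By Proposition~\ref{prop:short}, each of the
handlebodies $w_j^{-1} V$ has a meridian in $F$.  On the other hand,
$V = gV_0$ for some $g \in \Mod(S)$, by (C3), and
$w_j^{-1} g \in \Gamma$ for some $j < r$.  For this $j$,
Proposition~\ref{prop:quotient} says that $w_j^{-1} V$ has no meridian
in $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Hyperbolicity is Corollary~\ref{cor:hyp}.  For the diameter, use (L2)
to pick curves $a \in U^-$ and $b \in U^+$.  Translating
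Proposition~\ref{prop:barrier} by $\psi^k$ shows that any curve within
distance one in $\calG$ of a curve in $\psi^{k+1} B$ lies in
$\psi^k B$.  By induction, every curve within distance $n$ of
$\psi^n b$ lies in $B$.  As $a \notin B$, we obtain
\begin{equation} \label{eq:linear}
d_\calG(a, \psi^n b) > n \quad \text{for all } n \ge 0.
\end{equation}
So $\calG$ has infinite diameter, and by Lemma~\ref{lemma:qi} so does
$\calH(S)$.
\end{proof}

\section{Loxodromics} \label{section:lox}

An isometry $f$ is \emph{loxodromic} if $d(x, f^n x)$ grows linearly
in $n$.  The freedom in the choices of $\phi$ and $h_r$ gives the
following, which for instance applies to the Torelli group.

\begin{corollary} \label{cor:lox}
Let $N$ be a normal subgroup of $\Mod(S)$ which contains a
pseudo-Anosov element.  Then some element of $N$ is a loxodromic
isometry of $\calH(S)$.
\end{corollary}

\begin{proof}
Run the argument with $\phi \in N$.  By Lemma~\ref{lemma:forward} we
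may take $h_r$ in the coset $w_{r-1}^{-1} N$, and then $\psi \in N$.
By \eqref{eq:linear}, $\psi$ is loxodromic on $\calG$, and hence on
$\calH(S)$ by Lemma~\ref{lemma:qi}.
\end{proof}

\begin{thebibliography}{MM04}

\bibitem[Ack15]{ack}
R.~Ackermann, \emph{An alternative approach to extending
pseudo-Anosovs over compression bodies}, Algebr. Geom. Topol.
\textbf{15} (2015), 2383--2391.

\bibitem[BL16]{bl}
K.~Bou-Rabee and C.~J. Leininger, \emph{Quotients of mapping class
groups from $\mathrm{Out}(F_n)$}, arXiv:1608.03868.

\bibitem[BV17]{bv}
I.~Biringer and N.~G. Vlamis, \emph{Automorphisms of the compression
body graph}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 94--114.

\bibitem[CB88]{cb}
A.~J. Casson and S.~A. Bleiler, \emph{Automorphisms of surfaces after
Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge
University Press, 1988.

\bibitem[CL85]{cl}
A.~J. Casson and D.~D. Long, \emph{Algorithmic compression of surface
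automorphisms}, Invent. Math. \textbf{81} (1985), 295--303.

\bibitem[FLP12]{flp}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Thurston's work on
surfaces}, Mathematical Notes 48, Princeton University Press, 2012.

\bibitem[Iva92]{ivanov}
N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[KR14]{kr}
I.~Kapovich and K.~Rafi, \emph{On hyperbolicity of free splitting and
free factor complexes}, Groups Geom. Dyn. \textbf{8} (2014), 391--414.

\bibitem[LM07]{lm}
C.~J. Leininger and D.~B. McReynolds, \emph{Separable subgroups of
mapping class groups}, Topology Appl. \textbf{154} (2007), 1--10.

\bibitem[Lon88]{long}
D.~D. Long, \emph{Bounding laminations}, Duke Math. J. \textbf{56}
(1988), 1--16.

\bibitem[Mas86]{masur}
H.~Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory
Dynam. Systems \textbf{6} (1986), 99--116.

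\bibitem[MM99]{mm1}
H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves
I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM04]{mm3}
H.~A. Masur and Y.~N. Minsky, \emph{Quasiconvexity in the curve
complex}, In the tradition of Ahlfors and Bers, III, Contemp. Math.
355, Amer. Math. Soc., 2004, 309--320.

\bibitem[MS21]{ms}
J.~Maher and S.~Schleimer, \emph{The compression body graph has
infinite diameter}, Algebr. Geom. Topol. \textbf{21} (2021), no.~4;
arXiv:1803.06065.

\end{thebibliography}

\end{document}
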